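\documentclass[aps,prd,preprint,eqsecnum,tightenlines,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}


\title{Nonperturbative excitation of the axion field\\
during the QCD phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Sound waves in the primordial plasma modulate the axion mass and move axions out of the zero mode. The excited fraction found in first order perturbation theory exceeds one for masses above about 5 $\mu$eV. We obtain the momentum distribution to all orders in the parameter responsible for this failure. It is a compound Poisson distribution, in which the first order spectrum gives the mean number of kicks per axion. For the nonrelativistic axion equation with Gaussian plasma fluctuations we prove an explicit error bound, valid for any turn-on of the mass and any independent initial state. For the modes that dominate the effect, the bound is about $10^{-4}$ at 1 $\mu$eV and $0.02$ at 100 $\mu$eV. We give the depletion of the zero mode in closed form, horizon scale modes included. For heavy axions the distribution becomes Maxwellian, with a velocity dispersion of order $10^{-4}$ that depends at most logarithmically on the mass.

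\end{abstract}

\maketitle

\section{Introduction}

The axion was introduced to explain why the strong interactions respect P and CP \cite{PQ,WW}. It is also a dark matter candidate, because the axion field begins to oscillate when its mass turns on at temperatures near 1 GeV \cite{axdm}. If inflation follows the Peccei-Quinn (PQ) phase transition, the oscillation starts out nearly uniform and almost all the axions are in the zero momentum mode.

Sikivie and Xue \cite{SX} showed that many of them leave that mode. The axion mass depends on the temperature, and the temperature is modulated by the sound waves that inflation seeds in the plasma. Working to first order in these fluctuations, they found a weak resonance at momenta up to $\sqrt{3}\,m_0$, where $m_0$ is the zero temperature mass. They also found a much stronger ``near resonance'' at lower momenta, which excites a fraction
\begin{equation}
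f_{\rm SX} \simeq 0.06 \left(\frac{m_0}{\mu{\rm eV}}\right)^{5/3}
\label{fSX}
\end{equation}
of the axions. This counts only the modes that enter the horizon before the field starts to oscillate; longer modes were left as an open problem. Moreover, $f_{\rm SX}$ exceeds one for $m_0 \gtrsim 5~\mu$eV. First order theory therefore does not give the momentum distribution in much of the mass range of interest for dark matter.

The same coupling has since been used to compute axion density perturbations, in the standard cosmology \cite{KKU,AS} and with early matter domination \cite{Hardy,Angulo}. It has also been proposed as a source of additional axions \cite{Zheng,Pirzada}. To our knowledge, these papers all compute the response to temperature fluctuations in linear theory, and the momentum distribution has not been obtained once the zero mode is appreciably depleted.

We obtain it here. Let $\Delta$ be the amplitude of the primordial curvature perturbation, and let $\mu$ be the ratio of $m_0$ to the Hubble rate at the time the mass stops growing. The problem has two parameters,
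\begin{equation}
\mu\Delta \simeq 0.7\,\frac{m_0}{\mu{\rm eV}}\ , \qquad
\mu\Delta^2 \simeq 1.7\cdot 10^{-5}\,\frac{m_0}{\mu{\rm eV}}\ .
\label{two}
\end{equation}
The first is the size of the random phase that the plasma imprints on the axion field. Ordinary perturbation theory is an expansion in this phase. Our solution holds to all orders in $\mu\Delta$, and its error is of order $\mu\Delta^2\ln\mu$. This extends the calculable range from $m_0 \lesssim 1~\mu$eV to several hundred $\mu$eV.

The ingredients of the method are old. Exponentiating the first order solution is the Rytov approximation for waves in random media \cite{Tatarskii,Yura}. Poisson statistics for the exchanged quanta is familiar from soft photon emission \cite{BN} and from polaron theory \cite{LLP}. Bounding an error by the time integral of a residual is standard \cite{Lubich}. We add an exact evaluation of the residual, which shows that the error does not grow with the variance of the phase, and we apply the result to the axion.

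The paper is organized as follows. Section II gives the equation of motion and lists the approximations behind it. Section III derives the momentum distribution and proves the error bound. Section IV evaluates both for the QCD axion. Section V is a summary.

\section{Equation of motion and plasma fluctuations}

As in ref.~\cite{SX}, we neglect axion self-interactions and start from
\begin{equation}
D^\alpha\partial_\alpha\phi - m^2(T(\vec x,t))\,\phi = 0\ .
\label{KG}
\end{equation}
For explicit results we also adopt the background of that paper: ideal radiation, with sound speed $c_s = 1/\sqrt3$ and scale factor $a\propto\sqrt t$. The mass saturates near $t_2\simeq10^{-5}$ sec. With a subscript 2 denoting values at $t_2$, we define
\begin{equation}
s=\frac{a}{a_2}=\frac{T_2}{T}\ ,\qquad
y=\frac{k}{\sqrt3\,a_2H_2}\ ,\qquad
\mu=\frac{m_0}{H_2}\simeq3.04\cdot10^4\,\frac{m_0}{\mu{\rm eV}}\ ,
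\label{defs}
\end{equation}
where $k$ is the comoving wavenumber. We use two examples of the turn-on of the mass:
\begin{equation}
\text{sharp:}\quad m=m_0\min(s^4,1)\ ,\qquad\qquad
\text{smooth:}\quad m=m_0\,\frac{s^4}{1+s^4}\ .
\label{profiles}
\end{equation}
The sharp one is that of ref.~\cite{SX}. The smooth one has the same limits at high and low temperature.

Once horizon scale modes are included, we must say in which frame momenta are measured. In conformal-Newtonian gauge even a field of constant mass acquires a phase $-m\int\Psi\,dt$, where $\Psi$ is the gravitational potential. The variance of this phase diverges in the infrared, although it describes nothing more than free fall. We therefore use the frame of freely falling observers who move with ordinary cold matter. This is the usual synchronous gauge \cite{MB}, with metric $-dt^2+a^2(\delta_{ij}+h_{ij})dx^idx^j$.

The temperature fluctuation in this frame follows from the Newtonian gauge solution \cite{Dodelson}. With $u=ys$,
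\begin{equation}
\Psi=3\Psi_p\,\frac{\sin u-u\cos u}{u^3}\ ,\qquad
\left.\frac{\delta T}{T}\right|_N=-\frac12\left[(1+u^2)\Psi+u\frac{d\Psi}{du}\right]\ .
\end{equation}
The observers' clocks are shifted by $\xi=\int_0^t\Psi\,dt'$. This adds $H\xi=3\Psi_p(1-\sin u/u)/u^2$ to $\delta T/T$. The sum is
\begin{equation}
\frac{\delta T_{\vec k}}{T}={\cal R}_{\vec k}\,\tau(ys)\ ,\qquad
\tau(u)=\cos u-\frac{2\sin u}{u}+\frac{2(1-\cos u)}{u^2}\ ,
\label{tau}
\end{equation}
where ${\cal R}=3\Psi_p/2$. Outside the horizon $\tau\simeq-u^2/4$. We take ${\cal R}$ to be Gaussian, with variance $\Delta^2$ per unit $\ln k$. In terms of the constant $C\simeq4.9\cdot10^{-9}$ of ref.~\cite{SX},
\begin{equation}
\Delta^2=\frac{9C}{8\pi^2}\simeq5.6\cdot10^{-10}\ .
\end{equation}

We now write
\begin{equation}
\phi=\frac{1}{\sqrt{2m(t)\sqrt{-g}}}\left(\psi\,e^{-i\int^t m\,dt'}+{\rm c.c.}\right)\ ,
\end{equation}
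so that $|\psi|^2$ is the number of axions per unit coordinate volume. For slowly varying $\psi$, Eq.~(\ref{KG}) reduces to
\begin{equation}
i\partial_t\psi=-\frac{\nabla^2\psi}{2M(t)}+V(\vec x,t)\,\psi\ ,\qquad
M=m(t)a^2(t)\ ,\qquad V=\frac{dm}{dT}\,\delta T\ .
\label{Sch}
\end{equation}
We call a sound wave soft if $y<\sqrt\mu$ and hard otherwise. We keep the soft waves in $V$. The hard ones have a total first order weight of order $\mu\Delta^2$ and are discussed in Subsection IV.E.

Four kinds of terms were dropped to obtain Eq.~(\ref{Sch}).

(i) Relativistic corrections. An axion that has absorbed a soft wave is nonrelativistic for $s\gg\mu^{-1/10}$. The excitation grows as $\mu^2\Delta^2s^{12}$ at early times, by Eq.~(\ref{W}) below. The amount accumulated before $s\sim\mu^{-1/10}$ is thus only of order $\mu^{4/5}\Delta^2$.

(ii) Terms that couple $\psi$ to $\psi^*$ and create pairs of axions. A sound wave of physical wavenumber $q$ has frequency $c_sq$. A pair with total momentum $q$ has energy at least
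\begin{equation}
\sqrt{q^2+4m^2}\ \geq\ c_sq+2m\sqrt{1-c_s^2}\ .
\label{gap}
\end{equation}
Pair creation by one sound wave is therefore off resonance by a finite gap for every $q$.

(iii) Terms containing $h_{ij}$. Up to logarithms, they change the kinetic operator by a relative amount $\Delta$ and perturb $\psi$ by an amount $\Delta$ that is not enhanced by $\mu$.

(iv) Terms in $V$ of second order in ${\cal R}$. They contribute a phase of order $\mu\Delta^2$, again up to logarithms.

These four statements are power counting estimates. The bound proved in the next section is an exact statement about Eq.~(\ref{Sch}).

\section{Momentum distribution to all orders}

In this section $M(t)>0$ is arbitrary, and so is the time dependence of the plasma modes. The result therefore applies to any equation of state and any turn-on of the mass. We work in a periodic cubic box, with
\begin{equation}
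V(\vec x,t)=\sum_{\vec k\neq0}f(k,t)\,{\cal R}_{\vec k}\,e^{i\vec k\cdot\vec x}\ .
\end{equation}
Here $f$ is real. The ${\cal R}_{\vec k}={\cal R}_{-\vec k}^*$ are Gaussian with zero mean and $\langle{\cal R}_{\vec k}{\cal R}^*_{\vec k'}\rangle=P(k)\delta_{\vec k\vec k'}$. The sum is assumed to be finite or to converge fast enough that $V$ is smooth in $\vec x$. Brackets denote the average over ${\cal R}$ and a bar denotes the average over space. We use the norm $\|\psi\|^2=\langle\overline{|\psi|^2}\rangle$.

Let $\chi(\vec x,t)$ be a solution of Eq.~(\ref{Sch}) with $V=0$, independent of ${\cal R}$ and normalized to $\overline{|\chi|^2}=1$. We impose $\psi=\chi$ at an initial time $t_0$. If inflation follows the PQ phase transition, $\chi=1$. The mean fraction of axions with comoving momentum $\vec p$ is $F(\vec p,t)=\langle|\psi_{\vec p}|^2\rangle$, and its initial value is $F_0(\vec p)=|\chi_{\vec p}|^2$.

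\subsection{Statement of the result}

Let $w$ be the first order perturbation of a uniform field:
\begin{equation}
i\partial_tw=-\frac{\nabla^2w}{2M}+V\ ,\qquad w(\vec x,t_0)=0\ .
\label{weq}
\end{equation}
Its spectrum $n(\vec k,t)=\langle|w_{\vec k}|^2\rangle$ is what first order theory identifies with the distribution of excited axions. Define
\begin{equation}
\sigma^2=\sum_{\vec k}n(\vec k)\ ,\qquad
K=\sum_{\vec k}\frac{k^2}{2M}\,n(\vec k)\ ,\qquad
K_0=\sum_{\vec p}\frac{p^2}{2M}\,F_0(\vec p)\ ,
\end{equation}
and
\begin{equation}
F_*=e^{-\sigma^2}\left[F_0+F_0*n+\frac{1}{2!}\,F_0*n*n+\dots\right]\ ,
\label{main}
\end{equation}
where $*$ between two functions is convolution in momentum space. We will show that for every set $B$ of momenta and every $t\geq t_0$,
\begin{equation}
\Big|\sum_{\vec p\in B}\big[F(\vec p,t)-F_*(\vec p,t)\big]\Big|\ \leq\ \epsilon(t)
\equiv\int_{t_0}^tdt'\sqrt{\tfrac23\,K\,(K+2K_0)}\ .
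\label{bound}
\end{equation}

Eq.~(\ref{main}) describes axions that each receive a Poisson distributed number of independent kicks. The mean number of kicks is $\sigma^2$ and each has distribution $n/\sigma^2$. A first order ``fraction'' larger than one thus means that the average axion is kicked more than once. The bound~(\ref{bound}) requires no restriction on $\sigma$. It depends only on kinetic energies and has a finite limit as the box becomes large.

\subsection{Derivation}

Consider the trial function
\begin{equation}
\psi_*=\chi\,e^{w+c}\ ,\qquad
\frac{dc}{dt}=\frac{i}{2M}\langle\vec\nabla w\cdot\vec\nabla w\rangle\ ,\qquad c(t_0)=0\ .
\label{trial}
\end{equation}
The function $c$ does not depend on $\vec x$, because $w$ is statistically homogeneous.

We first show that $\psi_*$ is normalized. Write $w=\alpha+i\beta$ with $\alpha$ and $\beta$ real. Since $V$ is real, Eq.~(\ref{weq}) gives $\partial_t\alpha=-\nabla^2\beta/2M$. Integrating by parts,
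\begin{equation}
\frac{d}{dt}\langle\alpha^2\rangle=\frac1M\langle\vec\nabla\alpha\cdot\vec\nabla\beta\rangle
=-\frac{d}{dt}\,{\rm Re}\,c\ .
\label{alpha}
\end{equation}
Hence ${\rm Re}\,c=-\langle\alpha^2\rangle$. As $\alpha$ is Gaussian,
\begin{equation}
\langle|e^{w+c}|^2\rangle=e^{2\langle\alpha^2\rangle+2{\rm Re}\,c}=1\ ,
\label{norm}
\end{equation}
and so $\|\psi_*\|=1$.

Next we compute the amount by which $\psi_*$ fails to solve Eq.~(\ref{Sch}). With $\vec Z=\vec\nabla w$, Eqs.~(\ref{weq}) and (\ref{trial}) give
\begin{equation}
E\equiv\Big(i\partial_t+\frac{\nabla^2}{2M}-V\Big)\psi_*
=\frac{e^{w+c}}{2M}\Big[\chi\,\big(\vec Z\cdot\vec Z-\langle\vec Z\cdot\vec Z\rangle\big)
+2\,\vec\nabla\chi\cdot\vec Z\Big]\ .
\label{res}
\end{equation}
The modes $\alpha_{\vec k}$ and $\beta_{\vec k}$ are real functions of $k$ and $t$ times ${\cal R}_{\vec k}$. The covariance of $\alpha$ or $\beta$ with $\vec\nabla\alpha$ or $\vec\nabla\beta$ at the same point is therefore a sum over $\vec k$ of an odd function, and vanishes. These variables are jointly Gaussian, so $\vec Z(\vec x)$ is independent of $w(\vec x)$. By Eq.~(\ref{norm}), the exponential then drops out of $\langle|E|^2\rangle$. This is the reason the error does not grow with $\sigma$.

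Cubic symmetry gives $\langle Z_iZ_j^*\rangle=\frac23MK\,\delta_{ij}$. Wick's theorem then gives
\begin{align}
\big\langle|\vec Z\cdot\vec Z-\langle\vec Z\cdot\vec Z\rangle|^2\big\rangle
&=2\sum_{ij}\langle Z_iZ_j^*\rangle^2=\tfrac83M^2K^2\ ,\nonumber\\
\big\langle|2\vec\nabla\chi\cdot\vec Z|^2\big\rangle&=\tfrac83MK\,|\vec\nabla\chi|^2\ .
\end{align}
The cross term is odd in $\vec Z$ and averages to zero. Using $\overline{|\vec\nabla\chi|^2}=2MK_0$, we find
\begin{equation}
\|E\|^2=\tfrac23K(K+2K_0)\ .
\end{equation}

For each realization of the plasma, Eq.~(\ref{Sch}) has a unitary evolution operator $U(t,t')$, and
\begin{equation}
\psi_*(t)-\psi(t)=-i\int_{t_0}^tdt'\,U(t,t')E(t')\ .
\end{equation}
Unitarity holds realization by realization, so $\|UE\|=\|E\|$. The triangle inequality gives
\begin{equation}
\|\psi(t)-\psi_*(t)\|\leq\epsilon(t)\ .
\label{L2}
\end{equation}

Let $\Pi$ project onto the momenta in $B$, and let $(\cdot,\cdot)$ be the inner product associated with our norm. Since $\psi$ and $\psi_*$ have unit norm and $2\Pi-1$ is Hermitian and unitary,
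\begin{equation}
\big|(\psi,\Pi\psi)-(\psi_*,\Pi\psi_*)\big|
=\tfrac12\big|{\rm Re}\,\big(\psi-\psi_*,(2\Pi-1)(\psi+\psi_*)\big)\big|\leq\epsilon\ .
\end{equation}

It remains to show that $F_*$ is the momentum distribution of $\psi_*$. The Fourier transform of that distribution is $\langle\overline{\psi_*^*(\vec x)\psi_*(\vec x+\vec r)}\rangle$. The factors of $\chi$ give $\sum_{\vec p}F_0(\vec p)e^{i\vec p\cdot\vec r}$. The Gaussian average of the remaining factors is
\begin{align}
G(\vec r)&=\exp\big[2{\rm Re}\,c+{\rm Re}\langle w^2\rangle+\langle w^*(\vec x)w(\vec x+\vec r)\rangle\big]\nonumber\\
&=\exp\sum_{\vec k}n(\vec k)\big(e^{i\vec k\cdot\vec r}-1\big)\ ,
\label{G}
\end{align}
where we used $2{\rm Re}\,c+{\rm Re}\langle w^2\rangle=-\langle\alpha^2\rangle-\langle\beta^2\rangle=-\sigma^2$. Expanding in powers of $\sum n\,e^{i\vec k\cdot\vec r}$ yields Eq.~(\ref{main}). This completes the proof of Eq.~(\ref{bound}).

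\subsection{The axion density}

The same parameter $\epsilon$ limits the change in density. Eq.~(\ref{alpha}) implies $d\langle\alpha^2\rangle/dt\leq\langle|\vec Z|^2\rangle/2M=K$, so $\langle\alpha^2\rangle\leq\sqrt{3/2}\,\epsilon$. The factor $|e^{w+c}|^2$ has mean one and variance $e^{4\langle\alpha^2\rangle}-1$. Combining this with Eq.~(\ref{L2}) and the Cauchy-Schwarz inequality,
\begin{equation}
\Big\langle\overline{\big|\,|\psi|^2-|\chi|^2\big|}\Big\rangle
\leq2\epsilon+\big(e^{2\sqrt6\,\epsilon}-1\big)^{1/2}\ .
\label{dens}
\end{equation}
When $\epsilon$ is small, the plasma changes mainly the phase of the field. The zero mode can be emptied while the density stays nearly uniform.

\section{Excitation of the QCD axion}

We now evaluate $n$ and $\epsilon$ for the plasma of Section II, in an infinite box and with $t_0\to0$. We set $\chi=1$ until Subsection IV.F. Table~\ref{tab} collects the main numbers.

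\subsection{General remarks}

Since $T\propto1/a$, we have $V_{\vec k}\,dt=-{\cal R}_{\vec k}\,\tau(ys)\,dm/H$. Solving Eq.~(\ref{weq}) gives $w_{\vec k}=i\mu{\cal R}_{\vec k}W(y,s)$, with
\begin{equation}
W(y,s)=\int_0^sds'\,\frac{s'^2}{m_0}\frac{dm}{ds'}\,\tau(ys')\,e^{i[\vartheta(s')-\vartheta(s)]}\ ,\qquad
\frac{d\vartheta}{ds}=\frac{3y^2m_0}{2\mu\,s\,m(s)}\ .
\label{W}
\end{equation}
The number of kicks per unit $\ln k$ and the error are then
\begin{equation}
\frac{d\sigma^2}{d\ln k}=\mu^2\Delta^2|W|^2\ ,\qquad
\epsilon=\sqrt{\frac32}\,\mu\Delta^2\int\frac{ds}{s}\,\frac{m_0}{m(s)}\int_0^{\sqrt\mu}dy\,y\,|W(y,s)|^2\ .
\label{spec}
\end{equation}
For $\mu\to\infty$ at fixed $y$ the phase $\vartheta$ drops out, and the final value of $W$ is
\begin{equation}
W_0(y)=\int\frac{dm}{m_0}\,s^2\,\tau(ys)\ .
\label{W0}
\end{equation}

For the sharp turn-on the integral is elementary:
\begin{equation}
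W_0(y)=\frac{4}{y^6}\Big[(y^5-30y^3+180y)\sin y+(7y^4-90y^2+180)\cos y+\frac{y^4}{2}-180\Big]\ .
\label{W0sharp}
\end{equation}
It behaves as $-y^2/8$ for small $y$ and as $4\sin y/y$ for large $y$. Averaging over oscillations at large $y$ gives $d\sigma^2/d\ln k=8\mu^2\Delta^2/y^2$. This is precisely the near resonance spectrum of ref.~\cite{SX}, whose wavenumber $k_c$ corresponds to $y=\mu$. The infrared cutoff used there corresponds to $y\simeq5.7\,(m_0/\mu{\rm eV})^{1/6}$. Eq.~(\ref{W0sharp}) shows that the spectrum turns over by itself near the sound horizon at $t_2$.

The $1/y$ tail is the endpoint contribution from the jump in $dm/dT$. For the smooth turn-on there is no such jump, and repeated integration by parts gives $W_0=2/y^2+O(y^{-6})$. The near resonance tail thus depends strongly on the shape of the turn-on. We will see that the total number of kicks does not.

The effect of $\vartheta$ on soft modes is easily bounded. For the sharp turn-on, one integration by parts in Eq.~(\ref{W}) gives
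\begin{equation}
|W(y,1)-W_0(y)|\leq\int_0^1ds\,s^6\,|W_0(ys)|\,\frac{d\vartheta}{ds}\leq\frac{3Ay}{2\mu}\ ,
\end{equation}
where $A=\sup_y y|W_0(y)|$ is a finite constant. Inserting this in Eq.~(\ref{spec}) and integrating up to $y=\sqrt\mu$,
\begin{equation}
\sigma^2=\mu^2\Delta^2\Big[I+O\Big(\frac{\ln\mu}{\mu}\Big)\Big]\ ,\qquad
I=\int_0^\infty\frac{dy}{y}\,W_0^2(y)\ .
\label{sigma}
\end{equation}
After $t_2$ the potential vanishes and $F$ no longer changes. For the smooth turn-on we stop at a large but finite $s$. The same integration by parts shows that $\vartheta$ changes $W$ by $O(y(1+\ln s)/\mu)$, which is again negligible.

\subsection{Depletion of the zero mode}

In an infinite box only the first term of Eq.~(\ref{main}) contributes at $\vec p=0$. The fraction of axions left in the zero mode is therefore $e^{-\sigma^2}$, to within $\epsilon$.

We compute $I$ with Mellin transforms. For $0<{\rm Re}\,z<1$ the three terms of $\tau$ may be integrated separately:
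\begin{align}
\int_0^\infty du\,u^{z-1}\tau(u)&=\big[\Gamma(z)+2\Gamma(z-1)+2\Gamma(z-2)\big]\cos\frac{\pi z}{2}\nonumber\\
&=\frac{\Gamma(z+1)}{z-2}\cos\frac{\pi z}{2}\ .
\label{Mel}
\end{align}
By analyticity this holds for $-2<{\rm Re}\,z<1$. Eq.~(\ref{W0}) shows that the Mellin transform of $W_0$ is this function times $Q(2-z)$, where
\begin{equation}
Q(z)=\int\frac{dm}{m_0}\,s^z\ .
\end{equation}
We apply Parseval's formula on the line $z=i\nu$ and use $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$. The result is
\begin{equation}
I=\frac12\int_0^\infty d\nu\,\frac{\nu\coth(\pi\nu/2)}{\nu^2+4}\,|Q(2-i\nu)|^2\ .
\label{Igen}
\end{equation}
The turn-on enters only through $Q$. For instance, the fit $m^2=m_0^2/(1+s^{-b})$ used in refs.~\cite{AS,Hardy} has $Q(z)=\Gamma(1-z/b)\Gamma(1/2+z/b)/\sqrt\pi$.

For the sharp turn-on, $Q(z)=4/(z+4)$ and
\begin{equation}
I=\frac14\int_0^\infty d\nu\,\nu\coth\frac{\pi\nu}{2}\Big[\frac{1}{\nu^2+4}-\frac{1}{\nu^2+36}\Big]
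=\frac14\Big[\frac{\Gamma'(z)}{\Gamma(z)}+\frac{1}{2z}\Big]_{z=1}^{z=3}=\frac{7}{24}\ .
\end{equation}
The second equality follows from $\coth(\pi\nu/2)=1+2/(e^{\pi\nu}-1)$ and Binet's formula,
\[
\frac{\Gamma'(z)}{\Gamma(z)}=\ln z-\frac{1}{2z}-2\int_0^\infty\frac{x\,dx}{(x^2+z^2)(e^{2\pi x}-1)}\ .
\]
The surviving fraction is thus
\begin{equation}
F_*(\vec 0)=\exp\Big(-\frac{7}{24}\,\frac{\Delta^2m_0^2}{H_2^2}\Big)
\simeq\exp\Big[-0.15\Big(\frac{m_0}{\mu{\rm eV}}\Big)^2\Big]\ ,
\label{survive}
\end{equation}
up to the correction in Eq.~(\ref{sigma}).

For the smooth turn-on, $Q(z)=(\pi z/4)/\sin(\pi z/4)$. Then $|Q(2-i\nu)|^2=\pi^2(\nu^2+4)/[16\cosh^2(\pi\nu/4)]$, and with $x=\pi\nu/4$,
\begin{equation}
I=\frac14\int_0^\infty dx\,\frac{x\,(\tanh x+\coth x)}{\cosh^2x}
=\frac14\Big(\frac12+\frac{\pi^2}{8}\Big)\simeq0.43\ .
\end{equation}
Half of the axions leave the zero mode when $m_0\simeq2.1~\mu$eV for the sharp turn-on, and when $m_0\simeq1.8~\mu$eV for the smooth one.

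\subsection{Size of the error}

We evaluate $\epsilon$ to leading order in $\ln\mu$, starting with the sharp turn-on. For $ys\gg1$ we may replace $\tau(ys)$ by $\cos ys$, so that Eq.~(\ref{W}) is an oscillatory integral with phases $\vartheta(s')\pm ys'$. It is dominated by the endpoint $s'=s$ and by the stationary point $s_r=(3y/2\mu)^{1/5}$. The latter is the resonance of ref.~\cite{SX} in nonrelativistic kinematics. Averaged over oscillations, the two contributions are
\begin{equation}
|W|^2_{\rm end}\simeq\frac{8s^{10}}{y^2}\quad(s\gg s_r)\ ,\qquad
|W|^2_{\rm res}\simeq\frac{12\pi}{5}\,\frac{s_r^6}{\mu}\quad(s>s_r)\ .
\label{asym}
\end{equation}
For $s\ll s_r$ the endpoint term is reduced by a further factor of order $(s/s_r)^{10}$.

In the double integral of Eq.~(\ref{spec}), the endpoint term gives $\int_0^1ds\,8s^5\ln\sqrt\mu+O(1)=\frac23\ln\mu+O(1)$. The stationary point gives at most $(3\pi/5\mu)\int_0^{\sqrt\mu}dy\,y\,s_r^2=O(\mu^{-1/5})$. Hence
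\begin{equation}
\epsilon=\sqrt{\frac23}\,\mu\Delta^2\,\big[\ln\mu+O(1)\big]\ .
\label{eps}
\end{equation}
For the smooth turn-on the endpoint term is $(s^2\,dm/ds)^2/(2m_0^2y^2)$. It gives $\frac{\pi}{8}\ln\mu$ in place of $\frac23\ln\mu$. The late time part of the integral adds $J\ln s$, with $J=\pi/2$ computed in the next subsection.

\begin{table}[t]
\caption{Excitation of the axion field for the sharp turn-on. The first order fraction $f_{\rm SX}$ includes only the modes treated in ref.~\cite{SX}. The error $\epsilon$ is the leading term of Eq.~(\ref{eps}).}
\label{tab}
\begin{center}
\begin{tabular}{ccccc}
\hline
$~m_0/\mu$eV~ & $~~f_{\rm SX}~~$ & ~kicks per axion $\sigma^2$~ & ~excited fraction $1-e^{-\sigma^2}$~ & $\epsilon$\\
\hline
1 & 0.06 & 0.15 & 0.14 & $1\cdot10^{-4}$\\
3 & 0.37 & 1.35 & 0.74 & $5\cdot10^{-4}$\\
10 & 2.8 & 15 & 1.00 & $2\cdot10^{-3}$\\
100 & 130 & 1500 & 1.00 & $2\cdot10^{-2}$\\
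\hline
\end{tabular}
\end{center}
\end{table}

For example, at $m_0=10~\mu$eV at most about 0.2\% of the axions remain in the zero mode. Yet Eq.~(\ref{dens}) limits the mean absolute density contrast produced by the soft waves at $t_2$ to about 0.1.

\subsection{Momentum spectrum for large mass}

After the angular integration, Eq.~(\ref{G}) becomes
\begin{equation}
\ln G=-\mu^2\Delta^2\int\frac{dy}{y}\,W_0^2(y)\Big(1-\frac{\sin y\rho}{y\rho}\Big)\ ,\qquad
\rho=\sqrt3\,a_2H_2\,r\ .
\label{lnG}
\end{equation}
The momentum distribution is the Fourier transform of $G$. We now take $\mu\Delta\gg1$, with $\epsilon$ still small.

For the smooth turn-on, $\int dy\,y^2W_0^2$ is finite. Since $|1-\sin x/x-x^2/6|\leq x^3/24$,
\begin{equation}
\ln G=-\mu^2\Delta^2\Big[\frac{J\rho^2}{6}+O(\rho^3)\Big]\ ,\qquad J=\int_0^\infty dy\,y\,W_0^2\ .
\end{equation}
The function $G$ decays on the scale $\rho\sim1/\mu\Delta$, where the remainder contributes $O(1/\mu\Delta)$ to $\ln G$. The distribution therefore tends to a Maxwellian. In terms of the velocity $v=p/(m_0a)$, its variance is $\langle v^2\rangle=3J\Delta^2/s^2$.

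Here the Mellin transform of $W_0$ converges up to ${\rm Re}\,z=2$, so we may apply Parseval's formula on the line $z=1+i\nu$. This gives
\begin{align}
J&=\frac12\int_0^\infty d\nu\,\nu\tanh\frac{\pi\nu}{2}\,|Q(1-i\nu)|^2
=\frac{\pi^2}{16}\int_0^\infty d\nu\,(\nu+\nu^3)\frac{\sinh(\pi\nu/2)}{\cosh^2(\pi\nu/2)}\nonumber\\
&=\frac\pi8\int_0^\infty d\nu\,\frac{1+3\nu^2}{\cosh(\pi\nu/2)}=\frac\pi2\ .
\end{align}
Hence
\begin{equation}
\sqrt{\langle v^2\rangle}=\sqrt{\frac{3\pi}{2}}\,\Delta\,\frac{a_2}{a}\simeq5\cdot10^{-5}\,\frac{a_2}{a}\ ,
\label{vel}
\end{equation}
which is independent of the axion mass.

For the sharp turn-on, the tail $W_0^2\simeq8/y^2$ gives $\ln G=-\frac43\mu^2\Delta^2\rho^2[\ln(1/\rho)+O(1)]$ at small $\rho$. To logarithmic accuracy the bulk of the distribution is again Maxwellian, with
\begin{equation}
\langle v^2\rangle\simeq24\,\Delta^2\ln(\mu\Delta)\,\Big(\frac{a_2}{a}\Big)^2\ .
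\end{equation}
In both cases the typical momentum at $t_2$ is of order $10^{-4}m_0$, far below the resonant value $\sqrt3\,m_0$. The Maxwellian shape does not signal thermalization. It describes the spread of the coherent flow velocity $\vec\nabla\beta/(m_0a)$ from one place to another.

\subsection{Hard sound waves}

For the sharp turn-on, the near resonance tail above $y=\sqrt\mu$ has first order weight $4\mu\Delta^2$. The resonance proper has spectrum \cite{SX}
\begin{equation}
\frac{d\sigma^2}{d\ln k}=\frac{8\pi}{5}\,\mu\Delta^2\Big(\frac y\mu\Big)^{6/5}\qquad(y<\mu)
\label{SXres}
\end{equation}
and weight $\frac{4\pi}{3}\mu\Delta^2$. The sum is $1.4\cdot10^{-4}(m_0/\mu{\rm eV})$, comparable to $\epsilon$. Hard kicks are thus rare throughout our mass range. The soft waves leave the axions with velocities much less than $c_s$, so they barely change the rate of hard kicks. We conclude that the hard part of the spectrum may be added to $n$ at first order. This last step is a physical estimate and is not covered by Eq.~(\ref{bound}).

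The hardest waves are also damped by neutrino viscosity \cite{SSW}. The neutrino mean free path grows as $s^5$, so the amplitude of a sound wave is multiplied by $\exp(-y^2s^5/y_D^2)$, with $y_D$ of order $10^4$. This is negligible for soft waves. In relativistic kinematics the resonance occurs at $s^5=y/\mu$, so Eq.~(\ref{SXres}) acquires a factor $\exp(-2y^3/\mu y_D^2)$. For $\mu\gtrsim y_D$ its total weight falls to
\begin{equation}
\frac{8\pi}{15}\,2^{-2/5}\,\Gamma(\tfrac25)\,\Delta^2\mu^{1/5}y_D^{4/5}
\simeq2\cdot10^{-5}\Big(\frac{m_0}{\mu{\rm eV}}\Big)^{1/5}\Big(\frac{y_D}{10^4}\Big)^{4/5}\ .
\end{equation}

With damping included, one can also keep all the waves in Eq.~(\ref{Sch}) and apply Eq.~(\ref{bound}) directly. The logarithm $\ln\mu$ in Eq.~(\ref{eps}) is then replaced by about $2\ln y_D$. The stationary point in Eq.~(\ref{asym}) adds to $\epsilon$ at most
\begin{equation}
\sqrt{\frac32}\,\frac{3\pi}{5}\,\Delta^2\int_0^\infty dy\,y\,s_r^2\,e^{-3y^3/\mu y_D^2}
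\simeq0.04\Big(\frac{m_0}{\mu{\rm eV}}\Big)^{2/5}\Big(\frac{y_D}{10^4}\Big)^{8/5}\ .
\end{equation}
This bound is weaker, but it needs no separation into soft and hard waves.

\subsection{Inflation before the PQ phase transition}

If inflation precedes the PQ phase transition, the axions start with a spread of momenta. Eq.~(\ref{main}) then says that the final distribution is $F_0$ convolved with the distribution found above for a uniform field.

Let $y_0$ be the value of $y$ that corresponds to the initial rms momentum $p_0$. For the sharp turn-on, $K_0\,dt=3y_0^2\,ds/(2\mu s^5)$, and Eq.~(\ref{asym}) gives $K\,dt\simeq6\mu\Delta^2s^5\ln\mu\,ds$. The initial spread therefore increases $\epsilon$ by at most
\begin{equation}
\sqrt{\frac43}\int dt\sqrt{KK_0}\simeq y_0\Delta\sqrt{12\ln\mu}\ .
\end{equation}
For $m_0=1~\mu$eV this is $1.5\cdot10^{-3}$ times the ratio of $p_0$ to the infrared cutoff of ref.~\cite{SX}, and the coefficient grows roughly as $m_0^{1/6}$. The convolution law is thus accurate for a wide range of initial spectra, as long as self-interactions can be neglected.

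\section{Summary}

We found the momentum distribution of axions that cross the QCD phase transition in a plasma with adiabatic fluctuations, in the regime where first order perturbation theory fails. It is the compound Poisson distribution of Eq.~(\ref{main}). For the nonrelativistic equation of motion, Eq.~(\ref{bound}) bounds the error in the fraction of axions in any region of momentum space, for any turn-on of the mass and any initial state independent of the plasma fluctuations.

The fraction left in the zero mode is $\exp(-I\Delta^2m_0^2/H_2^2)$, with $I$ given by Eq.~(\ref{Igen}). For the turn-on of ref.~\cite{SX}, $I=7/24$. The exponent grows as $m_0^2$ rather than $m_0^{5/3}$, because it is dominated by modes near the sound horizon at $t_2$. For larger masses the distribution approaches a Maxwellian with velocity dispersion of order $10^{-4}$ at $t_2$. The density stays nearly uniform during the process.

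The zero mode loses exactly what the other modes gain, and Eq.~(\ref{gap}) shows that a single sound wave cannot resonantly create axion pairs. We therefore do not find the increase in abundance reported in ref.~\cite{Pirzada}. That calculation neglects the transfer of momentum between modes, and adds the energy of the perturbation to that of an undepleted zero mode.

The reduction of the relativistic equation to Eq.~(\ref{Sch}) rests on power counting, and self-interactions were left out. The numerical coefficients assume ideal radiation. The true QCD equation of state will change them, but it can be included by recomputing the first order spectrum $n$ in Eq.~(\ref{main}). Our bound ceases to be useful for masses of order 1 meV and above, where $\mu\Delta^2\ln\mu$ is no longer small.

\end{document}
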